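# Seidel's conjectures in hyperbolic $n$-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavez Cussy and Grossi proved Seidel's first and fourth conjectures in dimension $3$: the volume of an ideal tetrahedron is a monotonic function of the determinant and the permanent of its doubly stochastic Gram matrix. We settle all higher dimensions. Both conjectures are false for every $n\ge4$, and even all the immanants together fail to determine the volume. For $n\ge5$, no family of fewer than $(n+1)(n-2)/2$ algebraic functions determines it. On the other hand, we give an explicit function of the determinant and the permanent, monotonic in both, which equals the volume up to a factor bounded independently of $n$. No function of these two quantities achieves a factor tending to $1$.

## 1. Introduction

Hyperbolic volumes are transcendental, and they become more complicated as the dimension grows. One may still hope to compare them by algebraic means. This works for distances, since the hyperbolic cosine of a distance depends algebraically on the two points. J. J. Seidel [Sei] suggested algebraic quantities that might play the same role for the volume of an ideal simplex.

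Equip $\mathbb R^{n+1}$ with a symmetric bilinear form $\langle-,-\rangle$ of signature $-\dots-+$. The positive lines form the hyperbolic space $\mathbb H^n$, and the null lines are its ideal points. Throughout, $n\ge3$ and $N:=n+1$. A *simplex* is a labelled non-degenerate ideal simplex, that is, an $N$-tuple of linearly independent null lines $\mathbb Rv_1,\dots,\mathbb Rv_N$. Exactly one of its Gram matrices $[\langle v_i,v_j\rangle]$ is doubly stochastic, and we call it $G$. We read Seidel's conjectures as in [CuG]. The first says that the volume is determined by $\det G$ and $\operatorname{per}G$. The fourth says that it is a monotonic function of each.

O. Chavez Cussy and C. H. Grossi proved both conjectures for $n=3$ [CuG, Theorems 4.1 and 6.10]. N. V. Abrosimov [Abr] had earlier treated a variant, also for $n=3$, based on the Gram matrix of the faces. The authors of [CuG] expected that other immanants would enter in higher dimensions. In those dimensions the regular simplex is known to maximize the volume [HaM], and there are volume formulae for special families (see [KaS]), but we know of no earlier result on the two conjectures.

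We show that both conjectures fail, on every open set of simplices, for every $n\ge4$ (Corollary 4.5). The reason is not a poor choice of functions. The space of simplices has dimension
$$d_n:=\tfrac12(n+1)(n-2),$$
and fewer than $d_n$ rational functions of $G$ never determine the volume. The same holds for arbitrary algebraic functions, except when $n=4$ (Theorem 4.3 and Remark 4.4). Thus two functions can suffice in [CuG] only because $d_3=2$. For large $n$ there are far more than $d_n$ immanants, but they too fail to determine the volume, for every $n\ge4$ (Theorem 7.2).

Nevertheless, Seidel's prediction is correct up to an absolute constant. Put $\kappa_n:=N^{3N/2}/(n!\,N!)$ and, for odd $n$, $p_n:=(2/N)^N\big((N/2)!\big)^2$. Define
$$\Phi_n(\delta,p):=\begin{cases}\kappa_n\sqrt\delta\;p,&n\text{ even},\\[1mm] \kappa_n\sqrt\delta\;p\,\log\dfrac e{1-p/p_n},&n\text{ odd},\ p<p_n.\end{cases}\tag{1.1}$$
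This function is strictly increasing in each of its positive arguments. Theorem 6.6 provides a constant $C$ such that
$$C^{-1}\le\frac{\operatorname{vol}}{\Phi_n(|\det G|,\operatorname{per}G)}\le C$$
for all simplices in all dimensions. The directions of monotonicity are those found in [CuG] for $n=3$. We do not determine the best $C$. Theorem 6.8 shows, however, that no function of the determinant and the permanent achieves a factor $1+o(1)$ as $n\to\infty$.

The negative results rest on Section 3, where we prove that the volumes of faces are linearly independent over the algebraic functions. That proof combines Schläfli's formula with the shortest-relation argument familiar from differential algebra (compare [DDMS]). For the positive result, we show in Sections 5 and 6 that a single eigenvalue of $G$ controls both the permanent and $\operatorname{vol}/\sqrt{|\det G|}$. There we extend an integral identity of Haagerup and Munkholm [HaM] and adapt a method of Han and Niles-Weed [HaN] for estimating permanents.

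## 2. Preliminaries

The letters $c,C$ and the symbols $\lesssim,\gtrsim,\asymp$ refer to positive absolute constants. In particular, these constants do not depend on $n$.

**2.1. The space of simplices.** Let $\Omega$ be the set of Gram matrices of simplices that have positive off-diagonal entries. It is open in the space of symmetric matrices with zero diagonal. Two matrices $A,A'\in\Omega$ describe isometric simplices if and only if $A'=DAD$ for a positive diagonal matrix $D$.

Let $\mathcal A$ be the affine space of symmetric $N\times N$ matrices with zero diagonal and row sums $1$. Its dimension is $d_n$. The set $\mathcal T:=\Omega\cap\mathcal A$ consists of the matrices in $\mathcal A$ that are negative definite on $(1,\dots,1)^\perp$. Hence $\mathcal T$ is open and convex in $\mathcal A$.

By the Sinkhorn–Knopp theorem [SiK], each $A\in\Omega$ admits a unique positive diagonal matrix $D(A)$ such that $G(A):=D(A)\,A\,D(A)\in\mathcal T$. So $\mathcal T$ is the space of simplices modulo isometries. The map $A\mapsto(G(A),D(A))$ is a semialgebraic homeomorphism $\Omega\to\mathcal T\times\mathbb R_{>0}^N$, because its inverse is a continuous rational bijection between manifolds of equal dimension.

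Let $v_1,\dots,v_N$ have Gram matrix $G=[g_{ij}]\in\mathcal T$. Then $v:=N^{-1/2}\sum v_i$ is a positive unit vector, and $v_i=N^{-1/2}(v+u_i)$ with $u_i\in v^\perp$. Regarding $v^\perp$ as the Euclidean space $\mathbb R^n$, we have
$$|u_i|=1,\qquad\sum_iu_i=0,\qquad g_{ij}=\frac{1-u_i\cdot u_j}N.\tag{2.1.1}$$
The closure $\overline{\mathcal T}$ consists of all matrices of this form, whether or not the $u_i$ span $\mathbb R^n$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\frac1N\sum u_iu_i^{\mathsf T}$. They sum to $1$, and the spectrum of $G$ is $1,-\lambda_1,\dots,-\lambda_n$. We put
$$\varepsilon:=1-\lambda_1,\qquad\eta:=N\varepsilon=\min_{|\omega|=1}\sum_i\big(1-(u_i\cdot\omega)^2\big),\qquad\eta_0:=\min(\eta,1).\tag{2.1.2}$$

In the Klein model centred at $v$, the simplex is the Euclidean convex hull $\Delta$ of the $u_i$. Its Euclidean volume is $N^{N/2}\sqrt{|\det G|}/n!$. Therefore
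$$\operatorname{vol}=\frac{N^{N/2}}{n!}\sqrt{|\det G|}\;I,\qquad I:=\mathbb E\,(1-|y|^2)^{-N/2},\tag{2.1.3}$$
where $y$ is uniformly distributed in $\Delta$.

**2.2. Angles.** Let $A=[a_{ij}]\in\Omega$. We identify faces with subsets $F\subset\{1,\dots,N\}$ and write $\delta_F$ for the corresponding principal minor of $A$. For $|F|\ge3$, let $V_F$ be the volume of the face, so that $V_F=\pi$ for triangles. For edges, put $V_{\{i,j\}}:=\log a_{ij}$.

Suppose that $|F|\ge4$ and $E=F\setminus\{i,j\}$. Let $\theta_{F,E}$ be the dihedral angle of $F$ at $E$. The inverse $[h_{kl}]$ of the Gram matrix of $F$ is a Gram matrix of normals to the facets of $F$. Thus $\cos\theta_{F,E}=h_{ij}/\sqrt{h_{ii}h_{jj}}$, and the dihedral angles determine a simplex up to isometry. Jacobi's identity $h_{ii}h_{jj}-h_{ij}^2=\delta_E/\delta_F$ gives
$$\cot\theta_{F,E}=h_{ij}\sqrt{\frac{\delta_F}{\delta_E}},\qquad\sin^2\theta_{F,E}=\frac{\delta_F\,\delta_E}{\delta_{F\setminus i}\,\delta_{F\setminus j}}.\tag{2.2.1}$$
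This has two consequences for the form $\mathrm d\theta_{F,E}$. It is $\sqrt{\delta_F\delta_E}$ times a rational form. It is also a constant multiple of $\mathrm dw/w$, where $w=\exp(2\sqrt{-1}\,\theta_{F,E})$ is algebraic.

Schläfli's formula, which remains valid for ideal vertices [Mil2], reads
$$\mathrm dV_F=-\frac1{|F|-2}\sum_{E\subset F,\ |E|=|F|-2}V_E\,\mathrm d\theta_{F,E},\qquad|F|\ge4.\tag{2.2.2}$$
For $|F|=4$ this is the differential of Milnor's volume formula [Mil1], since the dihedral angles are then the angles of a Euclidean triangle with sides $\sqrt{a_{12}a_{34}}$, $\sqrt{a_{13}a_{24}}$, $\sqrt{a_{14}a_{23}}$. By induction, every $V_F$ is real analytic.

## 3. Volumes of faces

Fix $m$ with $4\le m\le N$. Let $\Omega_m\subset\Omega$ consist of the matrices with $a_{ij}=1$ whenever $i\ne j$ and $\max(i,j)>m$. The entries $x_{ij}:=a_{ij}$, $i<j\le m$, identify $\Omega_m$ with an open subset of $\mathbb R^{m(m-1)/2}$. It contains the regular simplex, where all $x_{ij}=1$. We shall need $m=N$ and $m=4$.

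Write $[m]:=\{1,\dots,m\}$. Call a face $F$ *essential* if $|F\cap[m]|\ge2$. If $F$ is not essential, then $V_F$ is constant on $\Omega_m$. Call two faces *equivalent* if they have the same cardinality and the same intersection with $[m]$. Equivalent faces have the same $\delta_F$ and the same $V_F$.

**3.1. Lemma.** *Let $F$ be an essential face of cardinality $k\ge4$.*

*(a) If $F'$ is essential, has cardinality $k$, and is not equivalent to $F$, then no product of $\delta_F\delta_{F'}$ with a monomial is a square in $\mathbb C(x)$.*

*(b) There is an essential face $E\subset F$ of cardinality $k-2$ with $\mathrm d\theta_{F,E}\ne0$.*

**Proof.** Take distinct $p,q\in F\cap[m]$, and restrict to the line on which $x_{pq}=t$ and all other variables equal $1$. Splitting off the eigenvectors $e_p-e_q$ and $e_i-e_j$, $i,j\notin\{p,q\}$, shows that a face of cardinality $l$ containing $p,q$ has minor
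$$(-1)^{l-1}\,t\,b_l(t),\qquad b_l(t):=2(l-2)-(l-3)t.$$

(a) After exchanging $F$ and $F'$ if necessary, we can choose $p\notin F'$. On the line, $\delta_{F'}$ is then a nonzero constant, whereas $\delta_F$ has a simple nonzero root.

(b) Take any $E$ containing $p,q$. On the line, (2.2.1) gives
$$\sin^2\theta_{F,E}=\frac{b_kb_{k-2}}{b_{k-1}^2}=1-\frac{(2-t)^2}{b_{k-1}^2}.$$
This is not constant, since $b_{k-1}(2)=2$. $\blacksquare$

Fix a point of $\Omega_m$. Let $K$ be the field of meromorphic germs at this point that are algebraic over $\mathbb C(x)$. It is closed under partial derivatives.

**3.2. Lemma.** *If $b\in K$ and $\mathrm db$ is a $\mathbb C$-linear combination of forms $\mathrm dw/w$ with $0\ne w\in K$, then $\mathrm db=0$.*

**Proof.** On a generic complex line, the functions involved extend to meromorphic functions on a compact Riemann surface. There each $\mathrm dw/w$ has at most simple poles. A pole of $b$ would give $\mathrm db$ a pole of order at least $2$. So $b$ is constant on every generic line. $\blacksquare$

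Let $W_k$ be the $K$-linear span of $1$ and of the $V_F$ with $2\le|F|\le k$ and $|F|\equiv k\pmod 2$. Thus $W_0=W_1=W_3=K$. By (2.2.2), the partial derivatives of $V_F$ lie in $W_{|F|-2}$. In particular, each $W_k$ is closed under partial derivatives.

**3.3. Proposition.** *Let $2\le k\le N$ and $k\ne3$. As $F$ runs over representatives of the classes of essential faces of cardinality $k$, the functions $V_F$ are linearly independent over $K$ modulo $W_{k-2}$.*

**Proof.** We use induction on $k$. Suppose that
$$\sum_Fc_FV_F=w\in W_{k-2},\qquad c_F\in K,$$
is a nontrivial relation with as few nonzero coefficients as possible, one of them equal to $1$. Applying a partial derivative gives a shorter relation, which must be trivial. Hence all $c_F$ are constants.

If $k=2$, then $w\in K$ and $\mathrm dw=\sum c_{ij}\,\mathrm dx_{ij}/x_{ij}$. Lemma 3.2 forces all $c_{ij}$ to vanish, a contradiction.

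Let $k\ge4$. Choose $F_0$ with $c_{F_0}\ne0$, and choose $E_0\subset F_0$ as in Lemma 3.1(b). We claim that
$$\sum_F\sum_{E\subset F}c_F\,\mathrm d\theta_{F,E}=0,\tag{3.4}$$
where $E$ runs over all triangles if $k=5$, and over the faces equivalent to $E_0$ otherwise.

If $k=5$, then $w\in K$ and the left side of (3.4) is $-\frac3\pi\,\mathrm dw$, so Lemma 3.2 applies. If $k\ne5$, write $w=\sum b_EV_E+w'$ with $b_E\in K$ and $w'\in W_{k-4}$. Here $E$ runs over representatives of the essential classes of cardinality $k-2$, including $E_0$. Differentiate the relation using (2.2.2). By the induction hypothesis we may compare the coefficients of $V_{E_0}$ modulo $W_{k-4}$. This shows that the left side of (3.4) is $-(k-2)\,\mathrm db_{E_0}$, and Lemma 3.2 applies again.

Each term of (3.4) is $\sqrt{\delta_F\delta_E}$ times a rational form. Square roots of elements in distinct square classes of $\mathbb C(x)$ are linearly independent over $\mathbb C(x)$. So the terms with $\delta_F\delta_E$ in the class of $\delta_{F_0}\delta_{E_0}$ sum to zero by themselves.

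By Lemma 3.1(a), these are exactly the terms with $F=F_0$ and $E$ equivalent to $E_0$. For $k=5$ we use here that $\delta_E$ is twice the product of the variables $x_{ij}$ with $i,j\in E\cap[m]$. All these terms are equal, by the symmetry that permutes the vertices in $F_0\setminus[m]$. Therefore $c_{F_0}\,\mathrm d\theta_{F_0,E_0}=0$, a contradiction. $\blacksquare$

## 4. Disproof of Seidel's first conjecture

We call a real analytic vector field *algebraic* if its coefficients are algebraic functions.

**4.1. Lemma.** *Let $f_1,\dots,f_k$ be semialgebraic functions on a nonempty open subset of $\mathbb R^l$, where $k<l$. On a smaller open set there is a nowhere vanishing algebraic vector field $X$ with $Xf_1=\dots=Xf_k=0$. If the $f_j$ are rational, then $X$ can be chosen rational.*

**Proof.** On some ball the $f_j$ are analytic and algebraic [BCR]. The equations $Xf_j=0$ form a homogeneous linear system with more unknowns than equations. It has a nonzero solution over the field generated by the partial derivatives of the $f_j$. Shrink the ball to avoid the zeros and poles of this solution. $\blacksquare$

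Write $\theta_E$, $|E|=N-2$, for the dihedral angles of the whole simplex.

**4.2. Lemma.** *Let $n\ne4$, and let $X$ be an algebraic vector field on an open subset of $\Omega_m$. If $X\operatorname{vol}\equiv0$, then each integral curve of $X$ consists of mutually isometric simplices.*

**Proof.** By (2.2.2), $\sum_E(X\theta_E)V_E=0$, and the coefficients $X\theta_E$ are algebraic. Every $E$ here is essential because $m\ge4$, and equivalent faces have equal angles. Proposition 3.3 with $k=N-2\ne3$ gives $X\theta_E=0$ for all $E$. The dihedral angles determine the simplex. $\blacksquare$

**4.3. Theorem.** *Let $O\subset\mathcal T$ be nonempty and open, and let $f_1,\dots,f_k$ be semialgebraic functions on $O$, where $k<d_n$. If $n=4$, assume that they are rational. Then $O$ contains an analytic arc along which every $f_j$ is constant and the volume has positive derivative.*

**Proof.** Let $n\ne4$. Since $\dim\Omega_N=d_n+N$, Lemma 4.1 applies to the $k$ functions $f_j(G(A))$ together with the $N$ diagonal entries of $D(A)$. Along an integral curve of the resulting field $X$, the matrix $A$ varies while $D(A)$ is constant. So $G(A)$ varies, and Lemma 4.2 gives $X\operatorname{vol}\not\equiv0$. Take a short integral curve through a point where $X\operatorname{vol}\ne0$. Its image under $A\mapsto G(A)$, suitably oriented, is the required arc.

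Let $n=4$. Lemma 4.1 gives a nowhere vanishing rational field $X$ on an open subset of $O$. Again it suffices to show that $X\operatorname{vol}\not\equiv0$. We have $X\operatorname{vol}=-\frac\pi3\sum X\theta_E$, summed over the ten triangles $E=\{i,j,l\}$. Each $X\theta_E$ is a rational multiple of $\sqrt{g_{ij}g_{jl}g_{li}\det G}$.

Given two edges of the complete graph on five vertices, some $5$-cycle contains the first and not the second. The matrix with entries $\frac12$ along this cycle and $0$ elsewhere lies in $\mathcal A$. Hence the ten affine functions $g_{ij}$ on $\mathcal A$ are nonconstant and pairwise non-proportional, and the ten radicands lie in distinct square classes. So $X\operatorname{vol}\equiv0$ would imply $X\theta_E\equiv0$ for every $E$, and therefore $X=0$. $\blacksquare$

**4.4. Remark.** Rationality cannot be dropped when $n=4$. In that case (2.2.2) gives the classical formula $\operatorname{vol}=\mathrm{const}-\frac\pi3\sum\theta_E$, so $\sin(3\operatorname{vol}/\pi)$ is semialgebraic. The volume is an increasing function of this quantity, because $\operatorname{vol}<0.27$ by [HaM].

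In every dimension, $d_n$ affine coordinates on $\mathcal A$ determine the volume. So the least number of rational functions determining the volume is exactly $d_n$. The least number of semialgebraic functions is $d_n$ for $n\ne4$ and $1$ for $n=4$. $\blacksquare$

**4.5. Corollary.** *For every $n\ge4$, the differentials of $\det$, $\operatorname{per}$ and $\operatorname{vol}$ are linearly independent on a dense open subset of $\mathcal T$. In particular, Seidel's first and fourth conjectures fail on every nonempty open subset of $\mathcal T$.*

**Proof.** We first check that $\det$ and $\operatorname{per}$ are algebraically independent on $\mathcal A$. For matrices of order $4$ this follows from [CuG, Theorem 4.1]. For $N\ge6$, take direct sums of such matrices with the fixed matrix of order $N-4$ that has zero diagonal and off-diagonal entries $1/(N-5)$.

For $N=5$, an algebraic relation would force $\operatorname{per}$ to take finitely many values on $\{\det=0\}$. Given $b_3+b_4+b_5=1$, put $g_{12}=0$, $g_{1j}=g_{2j}=b_j$ and $g_{kl}=2b_j-\frac12$ for $\{j,k,l\}=\{3,4,5\}$. This matrix lies in $\mathcal A$ and has two equal rows. Its permanent is $4b_3b_4b_5\big(4(b_3^2+b_4^2+b_5^2)-1\big)$, which is not constant.

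So $\mathrm d\det\wedge\mathrm d\operatorname{per}\ne0$ on a nonempty open set $O\subset\mathcal T$. Since $d_n\ge5$, Theorem 4.3 gives a point of $O$ where $\mathrm d\det\wedge\mathrm d\operatorname{per}\wedge\mathrm d\operatorname{vol}\ne0$. This form is analytic and $\mathcal T$ is connected. $\blacksquare$

## 5. A volume estimate

In this section we find the order of magnitude of the factor $I$ in (2.1.3). Define $c_N$ by
$$c_N^{-1}:=\int_{-1}^1(1-t^2)^{N/2-1}\,\mathrm dt=\int_{\mathbb R}\cosh^{-N}r\,\mathrm dr,$$
so that $c_N\asymp\sqrt N$.

**5.1. Remark.** For a unit vector $\omega$, put $a_i:=u_i\cdot\omega$ and
$$s_+:=\sum_{a_i>0}(1-a_i),\qquad s_-:=\sum_{a_i\le0}(1+a_i).$$
Then $s_++s_-\le\sum(1-a_i^2)\le2(s_++s_-)$. Since $\sum a_i=0$, the difference $s_+-s_-$ is an integer congruent to $N$ modulo $2$. In particular, $\eta\ge1$ when $n$ is even. $\blacksquare$

Let $x_1,\dots,x_N$ be the barycentric coordinates of $y\in\Delta$. We write
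$$z:=|y|^2,\quad q:=1-z,\quad L_i:=1-u_i\cdot y,\quad w_i:=z-(u_i\cdot y)^2,\quad\Psi:=\sum_i\frac{(1-x_i)w_i}{L_i}.$$
Note that $\sum x_iL_i=q$ and $0\le w_i\le2L_i$. Let $\mu$ be the measure with density $q^{-N/2}$ with respect to the uniform probability on $\Delta$. Its total mass is $I$.

**5.2. Lemma.** *(a) If $H$ is a power series with non-negative coefficients, then*
$$\mathbb E\,H(z)\le c_N\int_{-1}^1H(t^2)(1-t^2)^{N/2-1}\,\mathrm dt.$$

*(b) We have $\int\Psi\,\mathrm d\mu=\int q\,\mathrm d\mu$.*

For the regular simplex $\Psi=(n-1)z$, and (b) reduces to an identity from [HaM].

**Proof.** Put $\partial_i:=(u_i-y)\cdot\nabla$. The vector field $x_i(u_i-y)$ is tangent to every facet of $\Delta$ and has divergence $1-Nx_i$. Hence
$$\mathbb E\big[(Nx_i-1)\varphi\big]=\mathbb E\big[x_i\,\partial_i\varphi\big]\tag{5.3}$$
for smooth $\varphi$.

We may also allow $\varphi$ to be singular at the vertices, provided that $\varphi$ and $x_i\partial_i\varphi$ are $O(q^{-N/2})$. Indeed, for a fixed simplex, $q$ is comparable to the distance $\rho$ to the nearest vertex, and the vector field is $O(\rho)$. So the integrals converge, and the flux through a sphere of radius $\rho$ about a vertex is $O(\rho^{N/2-1})\to0$. The functions used below meet this condition, because $x_iL_i\le q$ and
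$$\partial_iL_i=-L_i,\qquad\partial_iq=2(L_i-q),\qquad\partial_iw_i=-2w_i.$$

Take $\varphi=(u_i\cdot y)g(z)$ in (5.3), sum over $i$, and use $\sum u_i=0$. With $W:=\sum x_iw_i\ge0$, we get
$$N\,\mathbb E[zg]=\mathbb E\big[qg+2g'\cdot(zq-W)\big].\tag{5.4}$$
For $g=z^{k-1}$ this yields
$$\mathbb Ez^k\le\frac{2k-1}{N+2k-1}\,\mathbb Ez^{k-1}.$$
The even moments of the density $c_N(1-t^2)^{N/2-1}$ satisfy the same recursion with equality. This proves (a).

For $g=q^{-N/2}$, equation (5.4) becomes $N\int(W/q)\,\mathrm d\mu=\int q\,\mathrm d\mu$. Now take $\varphi=q^{-N/2}w_i/L_i$, for which $\partial_i\varphi=(N-1-NL_i/q)\varphi$. Then (5.3) reads
$$\int\frac{(1-x_i)w_i}{L_i}\,\mathrm d\mu=N\int\frac{x_iw_i}q\,\mathrm d\mu.$$
Summing over $i$ proves (b). $\blacksquare$

**5.5. Lemma.** *We have $\Psi\ge\eta z/2$. If $0<q\le\eta_0/16$, then also $\Psi\ge\frac14$.*

**Proof.** Write $y=\sqrt z\,\omega$ and use the notation of Remark 5.1, so that $w_i=z(1-a_i^2)$. Since $L_i=\sum_{j\ne i}x_j(1-u_i\cdot u_j)\le2(1-x_i)$, we have
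$$\Psi\ge\frac z2\sum_i(1-a_i^2)\ge\frac{\eta z}2.$$

Let $0<q\le\eta_0/16$. If $s_+\ne s_-$, then $\sum(1-a_i^2)\ge1$, and so $\Psi\ge z/2\ge\frac14$.

Otherwise $s_+\ge\eta/4\ge4q$. Among the indices with $a_i>0$, at most one has $x_i>\frac12$, and that one satisfies $1-a_i\le L_i\le2q$. Discard it. The sum $s$ of $1-a_j$ over the remaining indices with $a_j>0$ is at least $2q$. For each of these indices,
$$1-x_j\ge\tfrac12,\qquad w_j\ge z(1-a_j),\qquad L_j\le(1-a_j)+q\le\tfrac32s.$$
Hence $\Psi\ge z/3\ge\frac14$. $\blacksquare$

**5.6. Lemma.** *If $h\ge1/N$, then $\mu\{z\le hq\}\le10\,c_N\operatorname{arcsinh}\sqrt h$.*

**Proof.** Put $\tau:=1-1/(Nh)\ge0$ and $R:=\operatorname{arcsinh}\sqrt h$. On the set in question, $1-\tau z\le(1+1/N)q$, so $q^{-N/2}\le\sqrt e\,(1-\tau z)^{-N/2}$. Lemma 5.2(a), the substitution $t=\tanh r$, and Bernoulli's inequality give
$$\mathbb E(1-\tau z)^{-N/2}\le c_N\int_{\mathbb R}\Big(1+\frac{\sinh^2r}{Nh}\Big)^{-N/2}\mathrm dr\le2c_N\Big(R+\int_R^\infty\frac{2h\,\mathrm dr}{\sinh^2r}\Big).$$
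The last integral equals $1-e^{-2R}\le2R$, and $6\sqrt e<10$. $\blacksquare$

**5.7. Theorem.** *For every simplex, $I\asymp\sqrt N\operatorname{arcsinh}\big(\eta^{-1/2}\big)$.*

**Proof.** We start with the lower bound. Let $\omega$ attain the minimum in (2.1.2), and put $a_i:=u_i\cdot\omega$. A translation in $r$ shows that
$$(1-t^2)^{-N/2}=c_N\int_{\mathbb R}(\cosh r+t\sinh r)^{-N}\,\mathrm dr,\qquad|t|<1.$$
Apply this with $t=y\cdot\omega=\sum x_ia_i$, and use Feynman's formula $\mathbb E(\sum x_ib_i)^{-N}=\prod b_i^{-1}$, valid for $b_i>0$. We obtain
$$I\ge c_N\int_{\mathbb R}\frac{\mathrm dr}{\beta(r)},\qquad\beta(r):=\prod_i(\cosh r+a_i\sinh r).\tag{5.8}$$
By convexity, $\cosh r+a_i\sinh r\ge e^{a_ir}$, so $\beta\ge1$. Consequently,
$$\beta(r)\le\beta(r)\beta(-r)=\prod_i\big(1+(1-a_i^2)\sinh^2r\big)\le e^{\eta\sinh^2r}.$$
Integrating over $\eta\sinh^2r\le1$ gives $I\ge2e^{-1}c_N\operatorname{arcsinh}(\eta^{-1/2})$.

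For the upper bound, Lemmas 5.2(b) and 5.5 give
$$\int z\,\mathrm d\mu\le\frac{2I}\eta.\tag{5.9}$$
If $\eta\ge8$, Markov's inequality yields $I\le2\mu\{z\le4/\eta\}\le2\mu\{z\le8q/\eta\}$, and Lemma 5.6 gives the required bound.

If $\eta<8$, Lemma 5.5 and both parts of Lemma 5.2 give
$$\mu\{q\le\eta_0/16\}\le4\int q\,\mathrm d\mu=4\,\mathbb E(1-z)^{1-N/2}\le8c_N.$$
This is of the required size, since $\operatorname{arcsinh}(\eta^{-1/2})\gtrsim1$. The rest of $\Delta$ lies in $\{z\le128q/\eta\}$, where Lemma 5.6 applies. $\blacksquare$

## 6. Proof of Seidel's fourth conjecture up to a constant

We now show that the permanent detects $\eta$ as accurately as Theorem 5.7 requires. Put
$$P:=\frac{N^N}{N!}\operatorname{per}G,\qquad P_*:=\frac{2^N\,\Gamma(N/2+1)^2}{N!},\qquad\Lambda(\eta):=\frac1\pi\int_0^\pi e^{-\eta\sin^2\phi}\,\mathrm d\phi.$$
Then $P_*\asymp\sqrt N$, $\Lambda(\eta)\asymp(1+\eta)^{-1/2}$ and $1-\Lambda(\eta)\asymp\eta_0$. For odd $n$ we have $P/P_*=\operatorname{per}G/p_n$.

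We use three known facts.

- Every doubly stochastic matrix satisfies $P\ge1$ [Ego], [Fal].
- If a sum of independent Bernoulli variables has an integer mean, then the mean is a mode [Dar].
- A square $0$–$1$ matrix with row sums $r_i>0$ has permanent at most $\prod(r_i!)^{1/r_i}$. Equality holds only if, up to permuting rows and columns, the matrix is a direct sum of square blocks of ones ([Bre]; see also [AlF, Section 2]).

**6.1. Proposition.** *For every simplex,*
$$P\asymp\sqrt{\frac N{1+\eta}}\qquad\text{and}\qquad1-C\eta\le\frac P{P_*}\le\Lambda(\eta)+\frac{C\eta_0}{\sqrt N}.$$

**Proof.** *A Gaussian expansion.* This step adapts the approach of [HaN]. Choose coordinates in which $\frac1N\sum u_iu_i^{\mathsf T}=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Let $\zeta_0,\dots,\zeta_n$ be independent standard complex Gaussian variables, and put $\zeta:=(\zeta_1,\dots,\zeta_n)$. For polynomials in these variables, write $(f,g):=\mathbb Ef\bar g$. Monomials are orthogonal, and $\mathbb E|\zeta_\alpha|^{2k}=k!$. Let $f^-$ denote the result of replacing $\zeta$ by $-\zeta$ in $f$. By Wick's formula and (2.1.1),
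$$N!\,P=(f,f^-),\qquad f:=\prod_i(\zeta_0+u_i\cdot\zeta).$$

Fix $\nu\in\{0,1\}$. Let $f_j$ be the part of $f$ of degree $j$ in $\zeta_{\nu+1},\dots,\zeta_n$. Then $(f,f^-)=\sum_j(f_j,f_j^-)$ and $|(f_j,f_j^-)|\le\|f_j\|^2$. Put
$$A:=|\zeta_0|^2+\nu\lambda_1|\zeta_1|^2,\qquad B:=\sum_{\alpha>\nu}\lambda_\alpha|\zeta_\alpha|^2.$$
Multiply $\zeta_{\nu+1},\dots,\zeta_n$ by $s\in\mathbb C$. The squared moduli of the $N$ factors of $f$ then have arithmetic mean $A+|s|^2B$. Hence $|\sum_js^jf_j|^2\le(A+|s|^2B)^N$. Cauchy's estimate with the optimal radius, followed by Stirling's bounds, gives for $j\ge1$
$$|f_j|^2\le\frac{N^N}{j^j(N-j)^{N-j}}A^{N-j}B^j\le3\sqrt j\binom NjA^{N-j}B^j.\tag{6.2}$$
The variables $A$ and $B$ are independent, and $\mathbb EB^j=j!\,h_j(\lambda_{\nu+1},\dots,\lambda_n)$, where $h_j$ is the complete symmetric polynomial.

*The case $\varepsilon>\frac12$.* Take $\nu=0$. Then $\|f_0\|^2=N!$ and $\|f_j\|^2\le3\sqrt j\,N!\,h_j(\lambda_1,\dots,\lambda_n)$. We have $3\sqrt j\le2(3/2)^j$, and $1-\frac32\lambda\ge16^{-\lambda}$ for $0\le\lambda\le\frac12$. Therefore
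$$1\le P\le2\prod_\alpha\big(1-\tfrac32\lambda_\alpha\big)^{-1}\le32.$$
Since $N/2<\eta<N$, all the assertions follow.

*The case $\varepsilon\le\frac12$: reduction to a main term.* Take $\nu=1$. For $j\ge1$ we have $\mathbb EB^j\le j!\,\varepsilon^j$ and
$$\mathbb EA^{N-j}=(N-j)!\sum_{k=0}^{N-j}\lambda_1^k\le(N-j)!\,\frac{\eta_0}\varepsilon.$$
With $P_0:=(f_0,f_0^-)/N!$, inequality (6.2) now gives
$$|P-P_0|\le3\eta_0\sum_{j\ge1}\sqrt j\,\varepsilon^{j-1}\lesssim\eta_0.\tag{6.3}$$

Let $a_i$ be the first coordinate of $u_i$. Let $S$ be a sum of independent Bernoulli variables with means $(1+a_i)/2$, and put $\pi_k:=\Pr(S=k)$. The mean of $S$ is $N/2$ and its variance is $\eta/4$. In terms of the independent standard Gaussians $\xi_\pm:=(\zeta_0\pm\zeta_1)/\sqrt2$, we have $f_0=2^{N/2}\sum\pi_k\xi_+^k\xi_-^{N-k}$. Passing to $f_0^-$ exchanges $\xi_+$ and $\xi_-$. So
$$P_0=2^N\sum_k\pi_k\pi_{N-k}\binom Nk^{-1}.\tag{6.4}$$

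*Lower bounds.* The sum $\sum\pi_k\pi_{N-k}$ is the probability that $S+S'=N$, where $S'$ is an independent copy of $S$. The variable $S+S'$ has mean $N$, mode $N$ and variance $\eta/2$. Also $2^N\binom Nk^{-1}\ge P_*$, by the log-convexity of $\Gamma$. Two applications of Chebyshev's inequality therefore give
$$\frac{P_0}{P_*}\ge\max\Big(1-\frac\eta2,\ \frac1{2+4\sqrt\eta}\Big).$$
With (6.3), this yields $P/P_*\ge1-C\eta$. Since $P\ge1$, (6.3) also yields $P\gtrsim P_0\gtrsim\sqrt{N/(1+\eta)}$.

*Upper bounds.* Insert $\binom Nk^{-1}=(N+1)\int_0^1s^k(1-s)^{N-k}\,\mathrm ds$ into (6.4), and substitute $s=e^r/(2\cosh r)$. We get
$$P_0=\frac{N+1}2\int_{\mathbb R}\frac{T(r)\,\mathrm dr}{\cosh^{N+2}r},\qquad T(r):=\sum_k\pi_k\pi_{N-k}e^{(2k-N)r}.$$
The function $\beta$ of (5.8) equals $\sum_k\pi_ke^{(2k-N)r}$. So $T(r)$ is the average of $\beta(\frac r2+\mathrm i\phi)\,\beta(-\frac r2+\mathrm i\phi)$ over $\phi\in[0,\pi]$. For real $\rho$ and $|a|\le1$,
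$$|\cosh(\rho+\mathrm i\phi)+a\sinh(\rho+\mathrm i\phi)|^2=(\cosh\rho+a\sinh\rho)^2-(1-a^2)\sin^2\phi.$$
Put $h:=\sinh^2(r/2)$. We pair the factors with the same index and use $(b^2-\gamma)(b'^2-\gamma)\le(bb'-\gamma)^2$ for $\gamma\ge0$. This gives
$$\big|\beta(\tfrac r2+\mathrm i\phi)\beta(-\tfrac r2+\mathrm i\phi)\big|\le\prod_j\big(1+(1-a_j^2)(h-\sin^2\phi)\big)\le\big(1+\varepsilon(h-\sin^2\phi)\big)^N.$$
As $\varepsilon\le\frac12$, the last expression is at most $(1-\varepsilon\sin^2\phi)^N(1+2\varepsilon h)^N$. Hence
$$P_0\le\Lambda(\eta)\,Q(\varepsilon),\qquad Q(\varepsilon):=\frac{N+1}2\int_{\mathbb R}\frac{(1+2\varepsilon h)^N}{\cosh^{N+2}r}\,\mathrm dr.$$
The function $Q$ is convex on $[0,\frac12]$, and $Q(0)=P_*$. The substitution $t=\tanh r$ shows that
$$Q(\tfrac12)=\frac{N+1}2\int_{-1}^1\Big(\frac{1+\sqrt{1-t^2}}2\Big)^N\mathrm dt\le\frac{N+1}2\int_{\mathbb R}e^{-Nt^2/4}\,\mathrm dt\lesssim\sqrt N.$$
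Thus $Q(\varepsilon)\le(1+C\varepsilon)P_*$. Since $\varepsilon\Lambda(\eta)\lesssim\eta_0/\sqrt N$, we obtain from (6.3) that $P/P_*\le\Lambda(\eta)+C\eta_0/\sqrt N$. As $\eta<N$, this also gives $P\lesssim\sqrt{N/(1+\eta)}$. $\blacksquare$

For odd $n$ the quantity $\eta$ can be arbitrarily small. We then recover it from the distance between $P$ and $P_*$.

**6.5. Proposition.** *If $n$ is odd, then $P<P_*$ on $\mathcal T$, and*
$$\log\frac e{1-P/P_*}\asymp\log\frac e{\eta_0}.$$

**Proof.** Proposition 6.1 gives $1-P/P_*\le\min(1,C\eta)$. It therefore suffices to find absolute constants $c,\gamma>0$ such that $1-P/P_*\ge c\,\eta_0^\gamma$. Since $1-\Lambda(\eta)\asymp\eta_0$, Proposition 6.1 gives this with $\gamma=1$ once $N$ exceeds an absolute constant. Only finitely many $N$ remain, so we may fix $N$ and let $c,\gamma$ depend on it.

Let $G\in\overline{\mathcal T}$. By (2.1.1), each row of $\frac N2G$ has entries in $[0,1]$ and sum $N/2$. So it is the expectation of a random $0$–$1$ vector with exactly $N/2$ ones. Choose these vectors independently for the different rows. The permanent is multilinear, so Brégman's inequality gives $\operatorname{per}(\frac N2G)\le((N/2)!)^2$. This means that $P\le P_*$.

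Suppose that equality holds. Then every $0$–$1$ matrix occurring with positive probability is extremal, and so all its column sums equal $N/2$. Each row is thus determined by the others. Being independent of them, it is constant. Hence $\frac N2G$ is itself a $0$–$1$ matrix, all $u_i\cdot u_j$ equal $\pm1$, and $\eta=0$.

So $1-P/P_*$ and $\eta_0$ are continuous non-negative semialgebraic functions on the compact set $\overline{\mathcal T}$, and every zero of the first is a zero of the second. The Łojasiewicz inequality [BCR, Corollary 2.6.7] provides $c$ and $\gamma$. $\blacksquare$

**6.6. Theorem.** *Let $\Phi_n$ be the function (1.1). There is an absolute constant $C$ such that, for every $n\ge3$ and every simplex in $\mathbb H^n$,*
$$C^{-1}\,\Phi_n(|\det G|,\operatorname{per}G)\le\operatorname{vol}\le C\,\Phi_n(|\det G|,\operatorname{per}G).$$

**Proof.** We have $\operatorname{arcsinh}(\eta^{-1/2})\asymp(1+\eta)^{-1/2}\log(e/\eta_0)$. So Theorem 5.7 and Proposition 6.1 give
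$$I\asymp P\log\frac e{\eta_0}.$$
For even $n$, the logarithm equals $1$ by Remark 5.1. For odd $n$, it is estimated in Proposition 6.5. It remains to substitute into (2.1.3). $\blacksquare$

To see that a constant factor cannot be avoided, we use an asymptotic formula of McCullagh ([McC]; see also [DiW, Proposition 3.1]). Consider symmetric doubly stochastic matrices of order $N\to\infty$ with entries $O(1/N)$ and spectrum $1,-\lambda_1,\dots,-\lambda_n$, where $\max|\lambda_\alpha|$ stays bounded away from $1$. The formula states that $P=(1+o(1))\prod(1-\lambda_\alpha^2)^{-1/2}$.

**6.7. Lemma.** *Consider a sequence of simplices with $N\to\infty$ and $(\lambda_1,\lambda_2,\lambda_3)\to l=(l_1,l_2,l_3)$, where $l_\alpha>0$ and $l_1+l_2+l_3=1$. Then*
$$I\to I_\infty(l):=\prod_{\alpha=1}^3(1-l_\alpha)^{-1/2},\qquad P\to P_\infty(l):=\prod_{\alpha=1}^3(1-l_\alpha^2)^{-1/2}.$$

**Proof.** Since $\sum_{\alpha>3}\lambda_\alpha\to0$, the second limit follows from McCullagh's formula.

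For the first, write $x_i=\xi_i/\sum\xi_j$ with independent standard exponential variables $\xi_i$. Then
$$\sqrt N\,y=\frac N{\sum\xi_j}\cdot\frac1{\sqrt N}\sum_i(\xi_i-1)u_i.$$
The first factor tends to $1$ in probability. Use coordinates in which the second has covariance $\operatorname{diag}(\lambda_\alpha)$. The central limit theorem applies to its first three coordinates, and the others have total variance tending to $0$. So $Nz$ converges in law to $Z:=\sum l_\alpha\gamma_\alpha^2$, where the $\gamma_\alpha$ are independent standard real Gaussians.

It follows that $\mu\{Nz\le R\}\to\mathbb E[e^{Z/2};\,Z\le R]$ for every $R>0$. By (5.9), $\mu\{Nz>R\}\le2I/(\varepsilon R)$, and $I$ is bounded by Theorem 5.7. Letting $R\to\infty$ gives $I\to\mathbb Ee^{Z/2}=I_\infty(l)$. $\blacksquare$

Let $\rho_n$ be the supremum of the ratio of the volumes of two simplices in $\mathbb H^n$ that have the same determinant and the same permanent. Seidel's first conjecture says that $\rho_n=1$, and [CuG] proves that $\rho_3=1$.

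**6.8. Theorem.** *There are absolute constants $c,C>0$ such that $1+c\le\rho_n\le C$ for all $n\ge4$.*

**Proof.** The upper bound follows from Theorem 6.6, and Corollary 4.5 gives $\rho_n>1$. It remains to show that $\liminf\rho_n>1$.

Write $N=4k+j$ with $2\le j\le5$. Given positive $l_1,l_2,l_3$ with sum $1$, take $k$ copies of the four points $(\pm\sqrt{l_1},\pm\sqrt{l_2},\pm\sqrt{l_3})$ with an even number of minus signs. Add $j$ equally spaced points on a fixed great circle of the unit sphere in $\mathbb R^3$. By (2.1.1), this configuration defines a singular matrix in $\overline{\mathcal T}$.

Join this matrix to the regular simplex by a segment with parameter $\tau\in[0,1]$. Along the segment,
$$|\det|=\prod_\alpha\big((1-\tau)\lambda_\alpha+\tau/n\big)\ge(\tau/n)^n.$$
This function is strictly log-concave for $\tau>0$ and has its maximum $n^{-n}$ at $\tau=1$. So it is strictly increasing, and it takes the value $n^{-2n}$ at a unique point $G_N(l)\in\mathcal T$. That point has $\tau\le1/n$ and depends continuously on $l$. By Lemma 6.7, $I(G_N(l))\to I_\infty(l)$ and $P(G_N(l))\to P_\infty(l)$, locally uniformly in $l$.

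In terms of the elementary symmetric functions $e_2,e_3$ of $l$,
$$I_\infty^{-2}=e_2-e_3,\qquad P_\infty^{-2}=(e_2-e_3)(2+e_2+e_3).$$
So $(I_\infty,P_\infty)$ are local coordinates near any point $l^0$ with distinct entries. Near $l^0$, choose a compact arc on which $I_\infty$ is a constant different from $I_\infty(l^0)$ and $P_\infty-P_\infty(l^0)$ changes sign.

For large $N$, the intermediate value theorem gives a point $l^N$ on this arc with $P(G_N(l^N))=P(G_N(l^0))$. These two simplices have the same determinant and the same permanent. By (2.1.3), the ratio of their volumes tends to a limit different from $1$. $\blacksquare$

The simplices $G_N(l)$ also show that the permanent cannot be omitted from Theorem 6.6. For each $N$ they share one determinant, whereas $I_\infty$ is unbounded.

## 7. Immanants

The *immanants* of $A=[a_{ij}]$ are the sums $\sum_{\sigma\in S_N}\chi(\sigma)\prod_ia_{i\sigma(i)}$, where $\chi$ runs over the irreducible characters of the symmetric group $S_N$. In general they are too numerous for Theorem 4.3 to apply. On the six-dimensional family $\Omega_4$, however, they span a small space.

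**7.1. Lemma.** *Let $N\ge6$. There are five polynomials $q_1,\dots,q_5$ on $\Omega_4$ such that the restriction of every immanant to $\Omega_4$ is a linear combination of them.*

**Proof.** Only permutations without fixed points contribute. Fix a conjugacy class of such permutations, with $c_j$ cycles of length $j$. Write $x_{ij}=1+t_{ij}$, and expand the average of $\prod a_{i\sigma(i)}$ over the class in the variables $t_{ij}$.

The terms are indexed by the directed graphs $\Gamma$ on subsets of $\{1,2,3,4\}$ that are disjoint unions of paths and cycles, without loops or isolated vertices. The term of $\Gamma$ is a monomial times the probability that a random $\sigma$ in the class contains $\Gamma$. If $\Gamma$ has $k$ vertices, this probability is $(N-k)!/N!$ times the number of embeddings of $\Gamma$ into the graph of one fixed permutation of the class. These numbers are as follows.

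| $\Gamma$ | Number of embeddings |
|---|---|
| empty graph | $1$ |
| one edge | $N$ |
| path with two edges | $N-2c_2$ |
| path with three edges | $N-2c_2-3c_3$ |
| cycle of length $j=2,3,4$ | $jc_j$ |
| two disjoint edges | $N(N-3)+2c_2$ |
| a $2$-cycle and an edge | $2c_2(N-2)$ |
| two $2$-cycles | $2c_2(2c_2-2)$ |

So the class average has the form $q_1+c_2q_2+c_3q_3+c_4q_4+c_2^2q_5$, where the polynomials $q_j$ do not depend on the class. Every immanant is a linear combination of class averages. $\blacksquare$

**7.2. Theorem.** *Let $n\ge4$. Every neighbourhood of the regular simplex in $\mathcal T$ contains an arc along which all the immanants of $G$ are constant and the volume is strictly increasing.*

**Proof.** For $N=5$ there are only two classes without fixed points, and they have opposite signs. So every immanant is a linear combination of $\det$ and $\operatorname{per}$, and Theorem 4.3 applies.

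Let $N\ge6$. Distinct points of $\Omega_4$ are non-isometric simplices. Indeed, suppose that $A$ and $DAD$ lie in $\Omega_4$, where $D=\operatorname{diag}(s_1,\dots,s_N)$ is positive. Then $s_is_5=s_is_6=s_5s_6=1$ for all $i\ne5,6$, so $D$ is the identity.

Each immanant of $G(A)$ is $(\det D(A))^2$ times the same immanant of $A$. By Lemma 7.1, on $\Omega_4$ it is therefore a linear combination of the five semialgebraic functions $(\det D(A))^2q_j(A)$.

Since $\dim\Omega_4=6$, Lemma 4.1 gives a nowhere vanishing algebraic field $X$ annihilating these five functions. It can be found on an open set as close to the regular simplex as we wish. Its integral curves contain non-isometric simplices, so $X\operatorname{vol}\not\equiv0$ by Lemma 4.2. Take a short integral curve through a point where $X\operatorname{vol}\ne0$. Its image under $A\mapsto G(A)$, suitably oriented, is the required arc. $\blacksquare$
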